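\documentclass[sort&compress,final]{aipproc}
\layoutstyle{8x11single}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}
\title{Intrinsic accuracy of QCD sum rules for ground-state parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
{address={}}
\begin{abstract}
We determine the intrinsic uncertainty of the ground-state parameters extracted from a Borel sum rule, in the limit of an accurate OPE. The inputs are spectral positivity, the physical continuum threshold, and a bound on the error of the OPE. We obtain:
(i) the exact asymptotics $8\pi\Delta\bar\rho\,\exp[-2\sqrt{\tau_2\Delta\ln(1/\varepsilon)/K(\tau_1/\tau_2)}\,]$ of the uncertainty of the residue for a correlator known to relative accuracy $\varepsilon$ in the window $[\tau_1,\tau_2]$, where $\Delta$ is the gap, $\bar\rho$ a geometric mean of the continuum, and $K$ the complete elliptic integral;
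(ii) the corresponding laws for an unknown mass, for an OPE truncated at high order, and for a continuum constrained by local duality;
(iii) an explicit sum rule without an effective threshold, whose error bound holds at any accuracy and has the optimal exponent.
\end{abstract}
\maketitle

\section{Introduction}
QCD sum rules \cite{svz} have supplied hadron masses and decay constants for almost five decades. Each such calculation has two sources of error. The operator product expansion (OPE) of the correlator is truncated, and the ground state has to be separated from a continuum which is not known. This paper concerns the second source, the systematic uncertainty of the method.

\vspace{.1cm}
\noindent{\bf a. Estimates based on the effective threshold}

\noindent The usual procedure cuts the perturbative spectral integral at an effective threshold $s_{\rm eff}$. Lucha, Melikhov, and Simula showed in a potential model that a threshold depending on the Borel parameter $\tau$ can accommodate a wide range of decay constants \cite{lms2007}. They then proposed to fit polynomial Ans\"atze for $s_{\rm eff}(\tau)$ to the known mass, and to take the spread of the results as the systematic error \cite{lms2009}. Melikhov's review \cite{melikhov} concludes that the systematics can be controlled in this way when the mass is an input, while a controlled prediction of both the mass and the decay constant seems impossible. The evidence comes from solvable models. The latest account of this approach \cite{lms2026} states that no mathematically rigorous systematic error is available, and doubts that one can be obtained.

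\vspace{.1cm}
\noindent{\bf b. Bounds based on positivity}

\noindent$\bullet$ Positivity of the spectral density gives upper bounds on decay constants (see \cite{narison}) and H\"older inequalities for sum rules \cite{holder}.

\noindent$\bullet$ In lattice QCD, Lanczos methods give two-sided bounds on energies \cite{lanczos}. Convex optimization gives the best bounds on spectral integrals that a given data set allows \cite{lawrence,convex}. These bounds are evaluated numerically for each data set.

\noindent$\bullet$ The analytic results closest to ours are the stability estimates for the truncated Laplace transform \cite{ls} and the power laws for the extrapolation of completely monotone functions \cite{bg}. They concern the spectral density or the correlator itself, rather than an isolated pole.

\vspace{.1cm}
To our knowledge, these works leave open how the allowed range of the ground-state parameters depends on the accuracy of the OPE, on the Borel window, and on the gap. We find this dependence, with the exact constants both in the exponent and in the prefactor.

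{\it Both the mass and the decay constant can be extracted with a controlled error, but the smallest possible error decreases more slowly than any power of the error of the OPE.}

Section 1 states the result, and Section 2 constructs the explicit sum rule. Sections 3 and 4 prove matching upper and lower bounds. The tools are classical: Green equilibrium measures and Zolotarev points \cite{potential}, M\"untz--Legendre functions \cite{bez}, the relation between heat and wave kernels \cite{kannai}, and Szeg\H{o}'s extremal problem \cite{szego}. The standard facts on Hardy spaces that we use may be found in \cite{garnett}.

\section{1. Two-point correlation function and the accuracy of the OPE}
Consider a channel with one state of mass $M>0$ below the physical continuum threshold $s_{\rm phys}$. We set $x=s-s_{\rm phys}$ and multiply the Borelized correlator by $e^{s_{\rm phys}\tau}$, which leaves relative errors unchanged:
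\begin{equation}
\Pi(\tau)=Z e^{\Delta\tau}+\int_0^\infty dx\,\rho(x)e^{-x\tau},\qquad \Delta=\kappa^2=s_{\rm phys}-M^2>0 .
\end{equation}
For the pseudoscalar heavy-light current, $Z=f^2M^4$. We often use the variable $k=\pm\sqrt x$ and the even density $w(k)=|k|\rho(k^2)$, so that the continuum term is $\int dk\,w\,e^{-\tau k^2}$. Integrals over $k$ run over the whole real line.

We assume that $\rho$ is continuous for $x>0$ and that, for some $p$ and some integer $J\ge0$,
\begin{equation}
\label{hyp}
\Pi(\tau)=O(\tau^{-p})\quad(\tau\to0),\qquad w(k)\ge c\,w_*(k),\qquad w_*(k)\equiv\left(\frac{k^2}{k^2+\kappa^2}\right)^{J}.
\end{equation}
Thus the continuum is positive, opens no more slowly than a power, and does not fall faster than $x^{-1/2}$. A unit of mass is fixed throughout, and $c,C$ denote positive constants which do not depend on the accuracy.

A {\it trial spectrum} consists of a pole with $\tilde Z\ge0$ and $0\le\tilde M^2<s_{\rm phys}$, and of an arbitrary positive measure $\tilde\rho(x)dx$ on $x\ge0$. We call it {\it admissible} if its correlator satisfies
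\begin{equation}
\label{adm}
|\tilde\Pi(\tau)-\Pi(\tau)|\le\varepsilon_0\,e^{-Lq(\tau)}\,\Pi(\tau),\qquad 0<\tau\le\tau_2 .
\end{equation}
The constant $\varepsilon_0>0$ and the profile $q\ge0$ are fixed, and $L$ measures the accuracy. Two profiles are of main interest.

\noindent$\bullet$ {\it Fixed window.} Here $q=1$ on $[\tau_1,\tau_2]$, with $0<\tau_1<\tau_2$, and $L=\ln(1/\varepsilon)$. Below the window we set $q=0$, so only the rough size of the correlator is known there.

\noindent$\bullet$ {\it Truncated series.} Here $q=\ln(R/\tau)$, $L=N$, and $\tau_2\le R$. The error $(\tau/R)^N$ models an expansion with radius of convergence $R$, truncated after $N$ terms.

\subsection{The scale set by the error profile}
Define
\begin{equation}
g(\tau,t)=\ln\left|\frac{\tau+t}{\tau-t}\right|,\qquad U(\tau)=\int g(\tau,t)\,d\varpi(t).
\end{equation}
Our proofs apply to any profile for which there is a nonzero positive measure $\varpi$ on $(0,\tau_2]$ such that
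\begin{gather}
\label{R1}
U\ge q\ \text{ on }(0,\tau_2],\qquad U=q\ \text{ on the support of }\varpi,\\
\label{R2}
\varpi\{t:|\ln(t/\tau)|\le r\}\le C\,(1+q(\tau))\,(r^{1/2}+r^2)\qquad(r>0,\ 0<\tau\le\tau_2).
\end{gather}
We denote the upper end of the support by $b$. The accuracy of the OPE will enter the result only through
\begin{equation}
A=2L\int t\,d\varpi(t).
\end{equation}

Let us find $\varpi$ for the two profiles. For $0\le a<b$, let $K=K(a/b)$ be the complete elliptic integral of modulus $a/b$, and put
\begin{equation}
d\varpi_{a,b}=\frac{b\,dt}{\pi K\sqrt{(b^2-t^2)(t^2-a^2)}}\quad(a<t<b),\qquad 2\int t\,d\varpi_{a,b}=\frac bK .
\end{equation}
Since $\partial_\tau g=2t/(t^2-\tau^2)$, the substitution $t^2\to t$ makes $U'$ an elementary principal-value integral. It vanishes on $(a,b)$ and equals $\pm(b/K)[(a^2-\tau^2)(b^2-\tau^2)]^{-1/2}$ outside, with the minus sign for $\tau>b$. Integration from $\tau=\infty$ gives $U=1$ on the support. Hence $\varpi_{\tau_1,\tau_2}$ satisfies (\ref{R1}) for the fixed window. It satisfies (\ref{R2}) because its density has only inverse-square-root singularities. Thus
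\begin{equation}
\label{AI}
A=\frac{\tau_2\ln(1/\varepsilon)}{K(\tau_1/\tau_2)}\qquad\text{(fixed window)}.
\end{equation}

For the truncated series, take $b=\min(\tau_2,R/2)$ and
\begin{equation}
\varpi=\int_0^b\frac{db'}{b'}\,\varpi_{0,b'}+\ln\frac{R}{2b}\,\varpi_{0,b},\qquad
t\frac{d\varpi}{dt}=\frac{2}{\pi^2}\left[{\rm arccosh}\frac bt+\frac{b\ln(R/2b)}{\sqrt{b^2-t^2}}\right].
\end{equation}
The potential of $\varpi_{0,b'}$ is $(2/\pi)\arcsin\min(1,b'/\tau)$, and $\int_0^1dv\,v^{-1}\arcsin v=(\pi/2)\ln2$. The potential of the first term is therefore $\ln(2b/\tau)$ for $\tau\le b$, and at least $\ln(2b/\tau)$ for $\tau>b$. This proves (\ref{R1}). Condition (\ref{R2}) follows from ${\rm arccosh}(b/t)\le q(\tau)+|\ln(t/\tau)|$. Thus
\begin{equation}
\label{AII}
A=\frac{2N\tau_2}{\pi}\left(1+\ln\frac{R}{2\tau_2}\right)\ \text{ for }\tau_2\le\frac R2,\qquad
A=\frac{NR}{\pi}\ \text{ for }\tau_2\ge\frac R2\qquad\text{(truncated series)}.
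\end{equation}

\subsection{The intrinsic uncertainty}
Introduce
\begin{equation}
\label{delta}
X=2\sqrt{A\Delta},\qquad
\ln\bar\rho=\frac{\sqrt\Delta}{\pi}\int_0^\infty\frac{dx\,\ln\rho(x)}{\sqrt x\,(x+\Delta)},\qquad
\delta=8\pi\Delta\,\bar\rho\,e^{-X}.
\end{equation}
By (\ref{hyp}) and Jensen's inequality, $0<\bar\rho<\infty$. Our main result is the following.

{\it Let $L\to\infty$ with all other quantities fixed. The largest upward and the largest downward deviation over the admissible spectra are each $1+o(1)$ times the values below.}

\noindent{\it (A) If $Z>0$ and the mass is known, $\tilde M=M$, the deviation of the residue is}
\begin{equation}
\label{resA}
\delta Z=\delta .
\end{equation}
{\it For the upward deviation this also holds when $Z=0$.}

\noindent{\it (B) If $Z>0$ and the mass is not known, the deviations are}
\begin{equation}
\label{resB}
\delta M^2=\frac{4\Delta}{Z}\,\delta,\qquad \delta Z=2X\,\delta .
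\end{equation}

\noindent{\it (C) If one also requires $|\tilde\rho-\rho|\le\omega\rho$ pointwise, with $0<\omega\le1$, the deviations in (A) and (B) are multiplied by $2\omega/\pi$.}

\vspace{.1cm}
The constant $\varepsilon_0$ does not appear in the result. It is therefore immaterial that (\ref{adm}) is centred on $\Pi$ rather than on $\Pi_{\rm OPE}$. Indeed, suppose that the actual error of the OPE is at most half of the tolerance. The set of spectra which fit $\Pi_{\rm OPE}$ then lies between the admissible sets for $\varepsilon_0/2$ and $3\varepsilon_0/2$. Any positive spectrum fitted to the OPE attains the accuracy (\ref{resA}) or (\ref{resB}), and no asymptotically narrower band contains all the fits.

\section{2. Isolation of the ground state without an effective threshold}
Choose any Borel points $t_0>t_1>\dots>t_n>\theta>0$ and set
\begin{equation}
\lambda_j=t_j-\theta,\qquad
B(z)=(z-\lambda_0)\prod_{j=1}^n\frac{z-\lambda_j}{z+\lambda_j},\qquad
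c_j=\frac1{B'(\lambda_j)},\qquad A_n=2\sum_{j=1}^n\lambda_j .
\end{equation}
The sum $\ell(x)=\sum_jc_je^{-\lambda_jx}$ is a M\"untz--Legendre function \cite{bez}, and
\begin{equation}
\label{comb}
\sum_jc_j\Pi(t_j)=Ze^{\Delta\theta}\ell(-\Delta)+\int_0^\infty dx\,\rho(x)\,\ell(x)\,e^{-\theta x}.
\end{equation}
We show that $\ell$ is large at the pole and moderate on the continuum.

Expanding $1/B(z)=\sum_jc_j/(z-\lambda_j)$ in $u=1/z$ gives
\begin{equation}
\sum_{m\ge0}u^m\sum_jc_j\lambda_j^m=\frac1{1-\lambda_0u}\prod_{j=1}^n\frac{1+\lambda_ju}{1-\lambda_ju}.
\end{equation}
The logarithm of the right-hand side has nonnegative Taylor coefficients and starts with $(\lambda_0+A_n)u$. Hence $\ell(0)=1$, $\ell'(0)=-\lambda_0-A_n$, and $\sum_jc_j\lambda_j^m\ge A_n^m/m!$. The last inequality gives $\ell(-\Delta)\ge I_0(2\sqrt{A_n\Delta})$, where $I_0$ is the modified Bessel function.

The Laplace transform $\hat\ell(z)=-1/B(-z)$ vanishes at $\lambda_1,\dots,\lambda_n$ and has modulus $|z+\lambda_0|^{-1}$ on the imaginary axis. In $L^2(0,\infty)$ we therefore have
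\begin{equation}
\|\ell\|^2=c_0\hat\ell(\lambda_0)=\frac1{2\lambda_0},\qquad
\|\ell'\|^2=-\ell(0)\ell'(0)-\int_0^\infty\ell\,\ell''dx=A_n+\frac{\lambda_0}2 .
\end{equation}
It follows that $\ell(x)^2\le2\|\ell\|\,\|\ell'\|\le\sqrt{4n+1}$ for $x\ge0$. Inserting both estimates in (\ref{comb}) yields the sum rule and its error:
\begin{equation}
\label{explicit}
\hat Z=\frac{\sum_jc_j\Pi_{\rm OPE}(t_j)}{\sum_jc_je^{\Delta t_j}},\qquad
|\hat Z-Z|\le\frac{\sum_j|c_j|\,|\Pi_{\rm OPE}(t_j)-\Pi(t_j)|+(4n+1)^{1/4}\,\Pi(\theta)}{I_0\big(2\sqrt{A_n\Delta}\big)} .
\end{equation}
{\it This bound holds at any accuracy and for any positive spectrum of excited states, discrete or continuous.}

\subsection{Choice of the Borel points}
Let $t_0=b$, and let $t_j$ be the largest solution of $L\,\varpi([t_j,b])=j$, as long as one exists. For the fixed window these are points of Zolotarev type,
\begin{equation}
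t_j=\tau_2\,{\rm dn}\!\left(\frac{j\pi K(\tau_1/\tau_2)}{L},\ \sqrt{1-\tau_1^2/\tau_2^2}\right).
\end{equation}
The points divide $L\varpi$ into cells of unit mass, apart from a possible last cell of mass at most one. Comparing $t$ with the ends of each cell gives
\begin{equation}
\label{sumt}
2\sum_{j\ge1}t_j\le A\le2\sum_{j\ge0}t_j .
\end{equation}
We take $\theta=L^{-2}$ and keep the points above $\theta$. By (\ref{R2}) at $\tau=\tau_2$, their number is $n=O(L\ln^2L)$, and the discarded points sum to at most $\theta+L\int_0^\theta t\,d\varpi=o(1)$. Hence $A_n=A+O(1)$.

The kernel $g(t_j,t)$ decreases as $t$ moves away from $t_j$. For $i\ne j$, the value $g(t_j,t_i)$ is thus at most the integral of $g(t_j,t)L\,d\varpi$ over the cell which adjoins $t_i$ on the side of $t_j$. These cells are distinct, so $\sum_{i\ne j}g(t_j,t_i)\le LU(t_j)=Lq(t_j)$. Consequently,
\begin{equation}
\label{cj}
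|c_j|=\frac{2\lambda_j}{\lambda_j+\lambda_0}\prod_{i\ne j}\left|\frac{\lambda_j+\lambda_i}{\lambda_j-\lambda_i}\right|\le e^{Lq(t_j)} .
\end{equation}
If the error of the OPE obeys the tolerance (\ref{adm}), the numerator of the bound in (\ref{explicit}) grows at most as a power of $L$. Therefore
\begin{equation}
|\hat Z-Z|\le L^Ce^{-X}.
\end{equation}

\section{3. Upper bound on the systematic uncertainty}
We now replace the factor $L^C$ by the exact constant and allow the mass to vary. The idea is that the Borel data fix the Fourier transform of the spectrum with respect to $k$, up to the ``distance'' $2\sqrt A$. Put
\begin{equation}
\sigma=2\sqrt A,\qquad\sigma_\pm=\sigma\pm L^{-1/12},\qquad T=L^{1/3},\qquad\zeta=\frac{k-i\kappa}{k+i\kappa},
\end{equation}
so that $X=\sigma\kappa$ and $\sigma$ is of order $L^{1/2}$.

Take any sequence of admissible spectra with $L\to\infty$. Since $\tilde\Pi\le(1+\varepsilon_0)\Pi$, their spectral weight below $x\ge 0$ is at most $C(1+x)^p$. Any weak limit has the Laplace transform $\Pi$ on the support of $\varpi$, where $q=U>0$. By analyticity and uniqueness of the Laplace transform, this limit is the true spectrum. In both cases (A) and (B) it follows that $\tilde Z\to Z$ and $\tilde\kappa\to\kappa$, where $\tilde\kappa^2=\tilde\Delta=s_{\rm phys}-\tilde M^2$. Moreover, $\tilde\rho\to\rho$ when tested against continuous, rapidly decreasing functions.

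Let $\nu$ be the difference of the two spectral measures, poles included, and define
\begin{equation}
D(\tau)=\tilde\Pi(\tau)-\Pi(\tau),\qquad\kappa_+=\max(\kappa,\tilde\kappa),\qquad
Q=\big(|\tilde Z-Z|+|\tilde\Delta-\Delta|\big)e^{\sigma\kappa_+}.
\end{equation}

\subsection{From the Borel window to the Fourier transform}
With the points of Section 2, Cauchy's formula reads
\begin{equation}
\label{cauchy}
\frac{D(\theta+z)}{B(z)}=\sum_j\frac{c_jD(t_j)}{z-\lambda_j}+\frac1{2\pi i}\oint\frac{D(\theta+\xi)\,d\xi}{B(\xi)(\xi-z)} .
\end{equation}
We use it for $z$ on the circle $\Gamma$ with diameter $[\eta,\eta+T]$, where $\eta=b^2/T$, and estimate each ingredient.

\noindent$\bullet$ By (\ref{adm}) and (\ref{cj}), $|c_jD(t_j)|\le L^C$.

\noindent$\bullet$ The continuum part of $D(\theta+\xi)$ is at most $\tilde\Pi(\theta)+\Pi(\theta)\le L^C$ in modulus for $\re\xi\ge0$. We move its contour to the imaginary axis, where $|B(\xi)|=|\xi-\lambda_0|$. By the Cauchy--Schwarz inequality, its integral is at most $L^C\eta^{-1/2}$.

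\noindent$\bullet$ The pole part is entire, and we integrate it over $|\xi|=r\equiv\sqrt A/\kappa_+$. There it is at most $CrQ\,e^{\kappa_+^2r-\sigma\kappa_+}$, while $|1/B|\le Cr^{-1}e^{A/r}$. Since $\kappa_+^2r+A/r=\sigma\kappa_+$ and $r\gg T$, its integral is at most $CQ$.

\noindent$\bullet$ Let $T'=\eta+T$. The set $|z-\lambda|/|z+\lambda|\le(T'-\lambda)/(T'+\lambda)$ is the disc with diameter $[\lambda^2/T',T']$, which contains $\Gamma$ for $\lambda\le b$. On $\Gamma$, the $j$th factor of the product in $B$ is therefore at most $e^{-2\lambda_j/T'}$. Since $A_n/T'=A/T+O(1)$, both $|B(z)|$ and $|B(z)/(z-\lambda_j)|$ are at most $L^Ce^{-A/T}$.

Altogether, $|D(\theta+z)|\le L^C(1+Q)e^{-A/T}$ on $\Gamma$. Next we use the inverse Laplace transform
\begin{equation}
\frac{\sin y\sqrt x}{\sqrt x}=\frac{\sqrt\pi}{2\pi i}\int_{\re u=1/T}\frac{du}{u^{3/2}}\,e^{y^2u/4-x/u},\qquad y\ge0,
\end{equation}
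which converges absolutely and is verified by expanding in $x$. As $u$ runs along this line, $z=\eta+1/u$ runs over $\Gamma$. Integration against $e^{-(\theta+\eta)x}d\nu$ gives
\begin{equation}
\label{sine}
\left|\int\frac{\sin y\sqrt x}{\sqrt x}\,e^{-(\theta+\eta)x}d\nu(x)\right|\le L^C(1+Q)\,e^{(y^2-\sigma^2)/4T}
\le C(1+Q)\,e^{-cL^{1/12}},\qquad0\le y\le\sigma_- .
\end{equation}

\subsection{Separating the pole from the continuum}
Fix a real smooth function $\chi$ with compact support in $(0,\infty)$, and put
\begin{equation}
H(k)=\int dt\,\chi(t)e^{ikt},\qquad h(v)=H(iv),\qquad V(x)=\int dt\,\chi(t)\cos[(\sigma_--t)\sqrt x\,].
\end{equation}
Integration by parts gives $V(x)=\int dt\,\chi'(t)\sin[(\sigma_--t)\sqrt x]/\sqrt x$. Hence $\int Ve^{-(\theta+\eta)x}d\nu$ obeys the last bound in (\ref{sine}).

On the continuum, $V(k^2)=\re[H(k)e^{-i\sigma_-k}]$. The contribution of $\rho$ tends to zero by the Riemann--Lebesgue lemma. By positivity, the contribution of $\tilde\rho$ is at most $\int dx\,\tilde\rho\,|H(\sqrt x)|$ in modulus, and this tends to $\int dk\,w|H|$.

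To write the pole terms, set
\begin{equation}
E(v)=e^{\sigma_-v+(\theta+\eta)v^2},\qquad
\alpha=\tilde ZE(\tilde\kappa)-ZE(\kappa),\qquad\beta=\tilde ZE(\tilde\kappa)\,(\tilde\kappa-\kappa).
\end{equation}
The poles contribute $\frac12[\alpha h(\kappa)+\beta(h'(\kappa)+o(1))]+o(1)$.

We also have $Q\le C\sigma(|\alpha|+|\beta|)$. This is immediate in case (A), since $E(\kappa_+)/e^{\sigma\kappa_+}\to1$. In case (B) it follows from $E(\kappa_+)\le C(\tilde ZE(\tilde\kappa)+|\alpha|)$ and the resulting pair of estimates
\begin{equation}
|\tilde\kappa-\kappa|E(\kappa_+)\le C(|\alpha|+|\beta|),\qquad
|\tilde Z-Z|E(\kappa_+)\le|\alpha|+C\sigma|\tilde\kappa-\kappa|E(\kappa_+).
\end{equation}
Collecting the terms, we obtain
\begin{equation}
\label{key}
|\alpha h(\kappa)+\beta h'(\kappa)|\le2\int dk\,w|H|+o(1)\,(1+|\alpha|+|\beta|).
\end{equation}
Two choices of $\chi$ with linearly independent vectors $(h(\kappa),h'(\kappa))$ show that $\alpha$ and $\beta$ are bounded. Their limit points therefore satisfy (\ref{key}) without the last term, for every $\chi$.

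It remains to optimize $H$. For $\vartheta>0$, let $W$ be the outer function in the upper half-plane with boundary modulus $w+\vartheta$ and with $W(i\kappa)>0$. Then
\begin{equation}
\ln W(i\kappa)=\frac\kappa\pi\int\frac{dk\,\ln(w+\vartheta)}{k^2+\kappa^2}\ \longrightarrow\ \ln(\kappa\bar\rho)\qquad(\vartheta\to0).
\end{equation}
The functions $H_0=-1/[(k+i\kappa)^2W]$ and $H_1=\zeta H_0$ are bounded and analytic. They obey $H(-k)=\overline{H(k)}$ on the real axis, and
\begin{equation}
\int dk\,w|H_{0,1}|\le\frac\pi\kappa,\qquad h_0(\kappa)=\frac1{4\kappa^2W(i\kappa)},\qquad h_1(\kappa)=0,\qquad h_1'(\kappa)=\frac{h_0(\kappa)}{2\kappa}.
\end{equation}

Three successive approximations bring $H_{0,1}$ into the allowed class. First, multiply by the Fourier transform of a smooth nonnegative unit bump located at small $t>0$. Second, shift the argument of $H_{0,1}$ slightly into the upper half-plane. The product is then a Schwartz function, and by the Paley--Wiener theorem its $\chi$ is real and supported at $t>0$, away from zero. Third, cut $\chi$ off smoothly at large $t$. Each step changes $h(\kappa)$, $h'(\kappa)$, and $\int dk\,w|H|$ arbitrarily little: the first two by dominated convergence, the third because $w$ is tempered.

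Using $H_0$ in case (A), where $\beta=0$, and $H_1$ in case (B), and letting $\vartheta\to0$, we find
\begin{equation}
\text{(A):}\ \ \limsup|\alpha|\le8\pi\kappa^2\bar\rho,\qquad\qquad\text{(B):}\ \ \limsup|\beta|\le16\pi\kappa^3\bar\rho .
\end{equation}
The first inequality is $|\tilde Z-Z|\le(1+o(1))\delta$. Since $\alpha$ is bounded, the second gives $|\tilde\kappa-\kappa|\le(1+o(1))\,2\kappa\delta/Z$, and the definition of $\alpha$ gives
\begin{equation}
\tilde Z-Z=-Z\sigma(\tilde\kappa-\kappa)(1+o(1))+O(e^{-X}).
\end{equation}
These are the two bounds in (\ref{resB}).

In case (C) the entire continuum contribution is at most $\omega\int dk\,w|V|$. Expand $|\cos|$ in its absolutely convergent Fourier series and apply the Riemann--Lebesgue lemma. The limit is $(2\omega/\pi)\int dk\,w|H|$, which supplies the factor $2\omega/\pi$.

{\it Thus no admissible spectrum asymptotically exceeds the deviations stated in (A)--(C).}

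\section{4. Spectra which saturate the bound}
We construct a positive spectrum whose correlator equals $\Pi$ on a suitable set $\mathcal N$ of Borel points. This set contains all the points $t_j$ of Section 2, built with $L'=L+L^{1/4}$ in place of $L$ and without the cutoff $\theta$. It also contains the points $\tau_2\exp[-(i+i_0)L^{-1/4}]$, $i=0,1,\dots$, with $i_0\in(0,1)$ chosen so that no two points coincide. By (\ref{sumt}),
\begin{equation}
\label{sumN}
2\sum_{t\in\mathcal N}t=A+O(L^{1/4}).
\end{equation}

\subsection{Agreement on $\mathcal N$ implies admissibility}
Suppose that $D$ is analytic for $\re\tau>0$, vanishes on $\mathcal N$, and obeys
\begin{equation}
\label{growth}
|D(\tau)|\le C(\re\tau)^{-1/2}+Ce^{(\Delta+1)\re\tau}.
\end{equation}
Let $\gamma=1+1/L$. In the sector $|\arg\tau|<\pi/2\gamma$ one has $\re\tau\ge c|\tau|/L$, so $De^{-(\Delta+1)\tau}\sqrt{\tau/(1+\tau)}$ is bounded there by $C\sqrt L$. The variable $\tau^\gamma$ maps the sector onto a half-plane. Dividing out the zeros by Blaschke factors, we get for $0<\tau\le\tau_2$
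\begin{equation}
|D(\tau)|\le C\sqrt{L/\tau}\,\exp\Big[-\sum_{t\in\mathcal N}g_\gamma(\tau,t)\Big],\qquad
g_\gamma=\ln\coth\frac{\gamma v}2,\qquad v=|\ln(t/\tau)| .
\end{equation}
For $\tau\notin\mathcal N$ we bound the sum from below in three steps.

\noindent$\bullet$ Pair each complete cell of $L'\varpi$ which does not contain $\tau$ with its end nearest to $\tau$. The value of $g_\gamma$ at this end is at least its integral over the cell. At most two cells remain unpaired. Splitting them at $v=L^{-3}$ and using (\ref{R2}), we find that their integrals are at most $C(\ln L+q(\tau))$.

\noindent$\bullet$ One has $0\le g-g_\gamma\le(\gamma-1)\,v/\sinh v$. By (\ref{R1}) and (\ref{R2}), $L'\int g_\gamma\,d\varpi\ge L'q(\tau)-C(1+q(\tau))$.

\noindent$\bullet$ At least $L^{1/4}-1$ of the additional points lie in $[\tau/e,\tau]$, and each contributes at least $\ln\coth1$.

For large $L$ the sum is therefore at least $Lq(\tau)+cL^{1/4}$, uniformly in $\tau$. By (\ref{hyp}), $\Pi(\tau)\ge c\tau^{-1/2}$. Hence $|D|\le\varepsilon_0e^{-Lq}\,\Pi$, as required in (\ref{adm}).

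\subsection{Borel kernels have a limited Fourier range}
Let $\Phi(k)=\sum_ta_te^{-tk^2}$ be a finite real combination with $t\in\mathcal N$, and let $\|\Phi\|_1=\int dk\,|\Phi|$. For all complex $k$,
\begin{equation}
\label{four}
\Phi(k)=\int_0^\infty dy\,\hat\Phi(y)\cos ky,\qquad
\hat\Phi(y)=\sum_t\frac{a_t}{\sqrt{\pi t}}e^{-y^2/4t},\qquad|\hat\Phi|\le\frac{\|\Phi\|_1}\pi .
\end{equation}
The Laplace transform $F(u)$ of $\hat\Phi$ with respect to $y^2/4$ is rational, with simple poles at $u=-1/t$. The function
\begin{equation}
F(u)\prod_t\frac{u+1/t}{2/L+1/t-u}
\end{equation}
belongs to the Hardy space $H^2$ of the half-plane $\re u<1/L$, and has modulus $|F|$ on the boundary. Its $L^2$ norm on the line $\re u=-1/T$ cannot exceed its boundary norm. On that line, by (\ref{sumN}), the inverse of the product has modulus at most
\begin{equation}
\prod_t\frac{1+2t/L+t/T}{1-t/T}\le Ce^{A/T}.
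\end{equation}
Plancherel's theorem on the two lines now gives
\begin{equation}
\int_0^\infty y\,dy\,|\hat\Phi|^2e^{(y^2-\sigma^2)/2T}\le C\int_0^\infty y\,dy\,|\hat\Phi|^2e^{-y^2/2L}\le CL\,\|\Phi\|_1^2 .
\end{equation}
For $y\ge\sigma$ the exponent on the left is at least $\sigma(y-\sigma)/T$, and $\sigma/T$ is of order $L^{1/6}$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{tail}
\int_{\sigma_+}^\infty dy\,|\hat\Phi(y)|\,e^{(\kappa+2)(y-\sigma_+)}\le Ce^{-cL^{1/12}}\|\Phi\|_1 .
\end{equation}
In particular, $|\Phi(k)|\le C\sigma\|\Phi\|_1$ for real $k$. The region $|k|\le c/\sigma$ then carries at most half of $\|\Phi\|_1$, whence
\begin{equation}
\label{norms}
\|\Phi\|_1\le C\sigma^{2J}\int dk\,w_*|\Phi| .
\end{equation}

\subsection{An oscillating continuum compensates the shift of the pole}
Fix a small $\vartheta>0$. We first choose a smooth minorant of $w$, of the form $w_0=|W_0|$ with
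\begin{equation}
W_0(k)=\left(\frac k{k+i\kappa}\right)^{2J}\left(\frac{i\Lambda}{k+i\Lambda}\right)^2e^{P(\zeta)},\qquad
w_0\le w,\qquad W_0(i\kappa)\ge(1-\vartheta)\,\kappa\bar\rho ,
\end{equation}
where $P$ is a real polynomial. Such a choice exists. On the circle $|\zeta|=1$, the function $\ln(w/w_*)$ is even, integrable, bounded below, and continuous except at two points. It can thus be approximated from below, in the mean, by cosine polynomials $\re P(\zeta)$. Since $\ln W_0(i\kappa)$ is the mean of $\ln w_0$ on the circle, it then suffices to take $\Lambda$ large.

Let $\psi(\varphi)=2\sum_{m\ge1}\psi_m\cos m\varphi$ be a real trigonometric polynomial. For (A) and (B) we take $\psi=(1-\vartheta)(\mathcal F-1)$, with $\mathcal F\ge0$ a Fej\'er kernel of high order. Then $\psi\ge-1+\vartheta$, and $\psi_1$ is close to $1$. For (C) we take a Fej\'er mean of $(\omega-\vartheta)\,{\rm sign}\cos\varphi$. Then $|\psi|\le\omega-\vartheta$, and $\psi_1$ is close to $2\omega/\pi$. We perturb the continuum by the even function
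\begin{equation}
u(k)=w_0(k)\,\psi(\varphi(k)),\qquad e^{i\varphi(k)}=\pm\,\zeta^{-r}\,e^{i\sigma_+k}\,\frac{W_0(k)}{w_0(k)},
\end{equation}
with $r=1$ if the mass is known and $r=2$ otherwise.

Let us evaluate $\int dk\,u\cos ky$ for $0\le y\le\sigma_+$. The harmonics with $m\ge2$ involve frequencies $m\sigma_+\pm y\ge\sigma_+$. Their amplitudes are fixed smooth functions with integrable derivatives. They therefore contribute $O(L^{-\infty})$, that is, less than any power of $1/L$. For $m=1$ we close the contour in the upper half-plane, where the only singularity is the pole at $k=i\kappa$. With $\delta_0=8\pi\kappa\,\psi_1W_0(i\kappa)e^{-\sigma_+\kappa}$, the result is
\begin{equation}
\int dk\,u\cos ky=O(L^{-\infty})\mp\delta_0\times
\begin{cases}\cosh\kappa y,&r=1,\\ 2\kappa\,[\,y\sinh\kappa y-(\sigma_+-\sigma_0)\cosh\kappa y\,],&r=2.\end{cases}
\end{equation}
The constant $\sigma_0$ is the derivative of $\ln[(v+\kappa)^2W_0(iv)]$ at $v=\kappa$.

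We cancel these terms by changing the pole:
\begin{equation}
\label{shift}
\begin{aligned}
r=1:&\qquad\tilde\kappa=\kappa,&&\tilde Z=Z\pm\delta_0;\\
r=2:&\qquad\tilde\kappa=\kappa\pm2\kappa\delta_0/Z,&&\tilde Z=Z\mp2\kappa(\sigma_+-\sigma_0)\,\delta_0 .
\end{aligned}
\end{equation}
If $Z=0$, only $r=1$ with the upper sign is used. Consider the remainder
\begin{equation}
\mathcal R(y)=\tilde Z\cosh\tilde\kappa y-Z\cosh\kappa y+\int dk\,u\cos ky .
\end{equation}
On $[0,\sigma_+]$ the terms of second order in $\delta_0$ are $O(\sigma^2e^{-X})$, so $\mathcal R=O(L^{-\infty})$ there. For $y>\sigma_+$ one has $|\mathcal R|\le C\sigma^2e^{(\kappa+2)(y-\sigma_+)}$. Combining (\ref{four}), (\ref{tail}), and (\ref{norms}), we find for large $L$ and every $\Phi$
\begin{equation}
\left|\tilde Z\Phi(i\tilde\kappa)-Z\Phi(i\kappa)+\int dk\,u\,\Phi\right|=\left|\int_0^\infty dy\,\hat\Phi\,\mathcal R\right|\le\frac1L\int dk\,w_*|\Phi| .
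\end{equation}
By the Hahn--Banach theorem, the linear functional on the left equals $-\int dk\,u_1\Phi$ for some real even function $u_1$ with $|u_1|\le w_*/L$.

Now take the trial spectrum with the pole (\ref{shift}) and the continuum $\tilde w=w+u+u_1$. It is positive for large $L$, because $w+u\ge\vartheta w\ge c\vartheta w_*$. In case (C) it also satisfies $|\tilde w-w|\le\omega w$. By the choice of $u_1$, the difference $D=\tilde\Pi-\Pi$ vanishes on $\mathcal N$. It obeys (\ref{growth}) because $u+u_1$ is bounded. The trial spectrum is therefore admissible.

Finally, $\delta_0/\delta\to\psi_1W_0(i\kappa)/(\kappa\bar\rho)$ as $L\to\infty$. This limit can be made arbitrarily close to $1$, or to $2\omega/\pi$ in case (C).

{\it The spectra (\ref{shift}) thus reach the bounds of Section 3 with either sign. This completes the proof of (A)--(C).}

\section{Summary and Outlook}
We have obtained the intrinsic uncertainty of a Borel sum rule in closed form, Eqs.~(\ref{delta})--(\ref{resB}), together with the explicit sum rule (\ref{explicit}). The consequences for the questions raised in \cite{melikhov,lms2026} are as follows.

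\vspace{.1cm}
$\bullet$ {\it Systematic error of the decay constant.} For a known mass, $\delta f/f\simeq\delta/2Z$. A band which is asymptotically narrower cannot cover all spectra compatible with the OPE, whichever Ansatz for $s_{\rm eff}(\tau)$ produces it. Convergence is slow: replacing $\varepsilon$ by $\varepsilon^2$ multiplies the exponent $X$ only by $\sqrt2$.

\vspace{.1cm}
$\bullet$ {\it Role of the known mass.} If exactly one state lies below a known physical threshold, its mass and decay constant are both determined with a controlled error. Supplying the mass reduces the error of the decay constant by the factor $2X=4\sqrt{A\Delta}$ and does not change the exponent.

\vspace{.1cm}
$\bullet$ {\it Borel window.} At fixed accuracy the window enters only through $\tau_2/K(\tau_1/\tau_2)$. For a truncation error $(\tau/R)^N$, extending the window beyond $R/2$ brings no asymptotic gain, and the best exponent is $X=2\sqrt{NR\Delta/\pi}$.

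\vspace{.1cm}
$\bullet$ {\it Local duality.} Knowing the continuum pointwise within a fixed fraction $\omega$ improves only the prefactor.

\vspace{.1cm}
$\bullet$ {\it Existence of a bound state.} Suppose a channel, for instance an exotic one, has no state below threshold. By (A) with $Z=0$, the sum rule asymptotically excludes a pole at the gap $\Delta$ with residue above $\delta$, and cannot exclude one with residue below $\delta$.

\vspace{.1cm}
$\bullet$ {\it Limitations.} A bound on the error of the OPE is an input of our analysis. Equation (\ref{explicit}) holds at any accuracy, but (A)--(C) are asymptotic, and we have not estimated the corrections to them. For the $B$ meson, $\Delta\approx2$~GeV$^2$, and the window $0.05$--$0.18$~GeV$^{-2}$ of \cite{lms2026} with $\varepsilon=10^{-2}$ gives only $X\approx2$. We therefore do not revise any published value of a decay constant. The lower bound need not hold under much stronger assumptions on the continuum, such as exponentially damped duality violations. The region $X\lesssim1$, which is relevant for near-threshold states, and the extension to three-point functions remain open.

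\end{document}
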